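\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Vol}{\mathrm{Vol}_{\mathbb{Z}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Brasselet number and the Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Dalbelo and Hartmann for the Brasselet number of a function on a non-degenerate complete intersection in a toric variety. In each torus orbit, we cut the Milnor fiber into one piece for each compact facet of the Newton polygon and a remainder which carries a vector field without zeros. This replaces the toric resolution, the nearby cycles and the A'Campo type formula of the earlier proof. As before, the mixed volumes come from Khovanskii's classical formula for subvarieties of a torus.
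\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Milnor number of an isolated critical point can be read from the Euler characteristic of its Milnor fiber \cite{Mil68}. For a function $f$ on a singular germ $(Y,0)$, it is natural to weight this Euler characteristic by MacPherson's local Euler obstruction $\Eu_Y$ \cite{Mac}. The result is the Brasselet number ${\rm B}_{f,Y}(0)$ of Dutertre and Grulha \cite{DG}. For a generic linear form it equals $\Eu_Y(0)$, by a theorem of Brasselet, L\^e and Seade \cite{BLS}.

\medskip

For non-degenerate equations, Euler characteristics of Milnor fibers are determined by Newton polygons. This goes back to Kouchnirenko \cite{Kou} and Varchenko \cite{Var} for functions on $\C^n$. Complete intersections are treated in Oka's book \cite{Oka}, and complete intersections in toric varieties by Matsui and Takeuchi \cite{MT}. Dalbelo and Hartmann \cite[Theorem 3.2]{DH} obtained the corresponding formula for the Brasselet number, which is Theorem \ref{main} below. Its substance is the equality
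\begin{equation}\label{orbit}
\chi(F_\Delta)=(-1)^{\dim\Delta-m(\Delta)}\sum_i d_i^\Delta K_i^\Delta ,
\end{equation}
where $F_\Delta$ is the part of the Milnor fiber in one torus orbit, the $d_i^\Delta$ are lattice distances, and the $K_i^\Delta$ are sums of mixed volumes.

\medskip

In \cite{DH} this equality is taken from the proof of \cite[Theorem 3.12]{MT}. There one expresses $\chi(F_\Delta)$ through the nearby cycles of a constructible sheaf, builds a smooth toric variety on which the equations have normal crossings, transports the nearby cycles by the proper direct image theorem, and sums local contributions as in A'Campo's formula. The last step is Khovanskii's formula \cite{Kho} for the Euler characteristic of a complete intersection in a torus. Steenbrink's motivic treatment of a single function \cite{Ste} also uses a toric modification and a nearby cycle functor. These methods give more, for instance the zeta function of the monodromy, which the Brasselet number does not require.

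\medskip

We keep the last step and replace all the others by two lemmas on convergent subsequences and the Poincar\'e--Hopf theorem. Each compact facet of the Newton polygon singles out a region of the torus in which $F_\Delta$ is a small perturbation of a weighted homogeneous fiber. Outside these regions a fixed angular form $\sum a_l\,d\arg x_l$ has no zeros on $F_\Delta$, and this forces the remainder to have Euler characteristic zero. The whole reduction takes place inside the orbit, and no result of \cite{DH} or \cite{MT} is used.

\medskip

The ingredients have precedents in the global setting. Rescaling by a weight is the Newton--Puiseux method, as used by Bernstein \cite{Ber} and in Mikhalkin's decomposition of hypersurfaces \cite{Mik}, which builds on Viro's patchworking. Katz and Stapledon \cite{KS} proved, using the motivic nearby fiber, that the Euler characteristic of the fiber of a sch\"on family in a torus is a sum over the vertices of its tropicalization. Our Proposition \ref{decomposition} is a local analogue. Generic invariant $1$-forms were used to study Euler characteristics of closed subvarieties of tori by Huh \cite{Huh}, by Liu, Maxim and Wang \cite{LMW}, and by Esterov \cite{Est}, who also largely avoids compactifications. What is new here, to our knowledge, is the direct argument for Milnor fibers, in particular the treatment of the boundary in Lemma \ref{angular}.

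\medskip

Section \ref{sec2} fixes the notation and states the classical results that we use. Section \ref{sec3} contains the theorem and its proof. Section \ref{sec4} illustrates the decomposition on a toric surface.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalities: Brasselet number, toric varieties and Euler characteristics}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $0<\eta\ll|\delta|\ll\eps\ll1$ to mean: for all small $\eps>0$, for all $\delta\in\C^*$ small in terms of $\eps$, and for all $\eta>0$ small in terms of both.

\subsection{The Brasselet number}

Let $f:(Y,0)\to(\C,0)$ be a holomorphic function on a reduced germ in $\C^N$. A stratification $\mathcal V$ of $Y$ is \emph{good} if $f^{-1}(0)$ is a union of strata, the remaining strata satisfy the Whitney conditions, and they satisfy Thom's condition $(a_f)$ along the strata of $f^{-1}(0)$.

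\begin{definition}[\cite{DG}]
For a good stratification $\mathcal V$ and $0<|\delta|\ll\eps\ll1$, set
\begin{equation}\label{defB}
{\rm B}_{f,Y}(0)=\sum_{V\in\mathcal V}\chi\big(V\cap B_\eps\cap f^{-1}(\delta)\big)\cdot\Eu_Y(V).
\end{equation}
\end{definition}

This number does not depend on the embedding of the germ. We take the ball $B_\eps$ to be open. The closed ball gives the same terms, because by $(a_f)$ the sphere is transverse to the complex manifolds $V\cap f^{-1}(\delta)$. All that we need about $\Eu_Y$ is that it is constant along Whitney strata \cite{BS}. As usual, the notation $\Eu_Y(V)$ presupposes a single value on $V$, even if $V$ is disconnected.

\subsection{Toric varieties and Newton polygons}

Let $h=\sum_p c_px^p$ be a non-zero Laurent polynomial on $(\C^*)^n$. For $u\in\R^n$, its \emph{initial form} $h^u$ is the sum of the terms of $h$ for which $\ip up$ is minimal. Its logarithmic gradient is
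\[
Dh=(x_1\partial_1h,\dots,x_n\partial_nh)=\sum_p c_px^p\,p .
\]
We call a system $(h_1,\dots,h_m)$ \emph{regular} if $Dh_1,\dots,Dh_m$ are linearly independent at every common zero in the torus.

Let $\check\sigma\subset\R^d$ be a strongly convex rational polyhedral cone of dimension $d$, let $S_\sigma=\check\sigma\cap\Z^d$, and let $X_\sigma={\rm Spec}\,\C[S_\sigma]$. We embed $X_\sigma$ in $\C^N$ by non-zero generators of $S_\sigma$. It is the disjoint union of the orbits $T_\Delta$, where $\Delta$ runs over the faces of $\check\sigma$. The orbit $T_\Delta$ is the torus with character lattice $M_\Delta=\Z^d\cap{\rm span}\,\Delta$. Restricting $h\in\C[S_\sigma]$ to $T_\Delta$ deletes the terms whose exponents are not in $\Delta$. The Newton polygon $\Gamma_+(h)$ is the convex hull of ${\rm supp}\,h+\check\sigma$. Thus $h|_{T_\Delta}\neq0$ exactly when $\Gamma_+(h)\cap\Delta\neq\emptyset$. A linear form $u$ on ${\rm span}\,\Delta$ is \emph{positive} if $u>0$ on $\Delta\setminus\{0\}$.

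Let $g=(g_1,\dots,g_{k-1})$ and $f$ be polynomial functions on $X_\sigma$ vanishing at $0$. Consider a face $\Delta$ with $\Gamma_+(f)\cap\Delta\neq\emptyset$, and put $n=\dim\Delta\geq1$. We list the non-zero restrictions of the $g_j$ to $T_\Delta$ as $f_1,\dots,f_{m-1}$, and we put $f_m=f|_{T_\Delta}$. This defines $m=m(\Delta)$.

\begin{definition}[\cite{MT,DH}]\label{nondeg}
The map $(g,f)$ is a \emph{non-degenerate complete intersection} if, for every such $\Delta$ and every positive integral $u$, the systems $(f_1^u,\dots,f_{m-1}^u)$ and $(f_1^u,\dots,f_m^u)$ are regular.
\end{definition}

The same then holds for positive real $u$, since the positive $u$ with prescribed initial forms are described by rational linear equations and strict inequalities.

Let $\Gamma_j={\rm conv}({\rm supp}\,f_j)+\Delta$. The compact $(n-1)$-dimensional faces of $\Gamma_1+\dots+\Gamma_m$ have primitive inner normals $u_1,\dots,u_r\in M_\Delta^*$, where $r=r(\Delta)\geq0$. These normals are positive. Let $\gamma_{ij}$ be the face of $\Gamma_j$ on which $u_i$ is minimal, and set
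\[
d_i^\Delta=\min_{\Gamma_m}u_i>0,\qquad
K_i^\Delta=\sum_{\substack{\alpha_1+\dots+\alpha_m=n-1\\ \alpha_1,\dots,\alpha_{m-1}\geq1,\ \alpha_m\geq0}}
\Vol\big(\gamma_{i1}[\alpha_1],\dots,\gamma_{im}[\alpha_m]\big).
\]
Here $\gamma[\alpha]$ stands for $\alpha$ copies of $\gamma$, and $\Vol$ is the normalized mixed volume for the lattice $M_\Delta\cap u_i^\perp$. In dimension zero it equals $1$.

\subsection{Euler characteristics}

We use three standard facts of differential topology.

\begin{itemize}
\item[(P)] A compact manifold has Euler characteristic zero if it carries a vector field which has no zeros and points outward along the boundary. This is a case of the Poincar\'e--Hopf theorem \cite[\S6]{Mil65}.

\item[(S)] A smooth semialgebraic function $\varphi$ on a semialgebraic manifold $Z$ has finitely many critical values, by Sard's theorem. If $\varphi:Z\to[0,\infty)$ is proper, its gradient flow therefore makes $\{\varphi\leq R\}$ a deformation retract of $Z$ for all large $R$.

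\item[(E)] Let $Q$ be a compact manifold with boundary, and let $c$ be a regular value of a smooth map $H:Q\to\C^m$ and of $H|_{\partial Q}$. By Ehresmann's theorem, a $C^1$-small perturbation of $H$ does not change $H^{-1}(c)$ up to diffeomorphism.
\end{itemize}

Mixed volumes enter only through the following global formula. A short proof of it, using toric manifolds, is given in \cite{GZ}.

\begin{theorem}[Khovanskii \cite{Kho}]\label{Khovanskii}
Let $G_1,\dots,G_l$ be non-zero Laurent polynomials on $(\C^*)^s$ with Newton polytopes $\gamma_1,\dots,\gamma_l$. Suppose that $(G_1^v,\dots,G_l^v)$ is regular for every $v\in\R^s$, including $v=0$. Then
\[
\chi\big(\{G_1=\dots=G_l=0\}\big)=(-1)^{s-l}
\sum_{\substack{\alpha_1+\dots+\alpha_l=s\\ \alpha_1,\dots,\alpha_l\geq1}}
\Vol\big(\gamma_1[\alpha_1],\dots,\gamma_l[\alpha_l]\big).
\]
\end{theorem}

The cases $l=0$ and $l>s$ hold trivially, and we allow them.

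%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Brasselet number and angular forms}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our goal is the following statement, \cite[Theorem 3.2]{DH}.

\begin{theorem}[Dalbelo--Hartmann]\label{main}
Let $(g,f):(X_\sigma,0)\to(\C^k,0)$ be a non-degenerate complete intersection, and let $Y=X_\sigma\cap g^{-1}(0)$. Suppose that the sets $T_\Delta\cap Y$ form a Whitney stratification of $Y$. Then
\[
{\rm B}_{f,Y}(0)=\sum_{\substack{\Gamma_+(f)\cap\Delta\neq\emptyset\\ \dim\Delta\geq m(\Delta)}}
(-1)^{\dim\Delta-m(\Delta)}
\Bigg(\sum_{i=1}^{r(\Delta)}d_i^\Delta K_i^\Delta\Bigg)\cdot\Eu_Y(T_\Delta\cap Y).
\]
\end{theorem}

Fix a face $\Delta$ with $\Gamma_+(f)\cap\Delta\neq\emptyset$, drop it from the notation, and identify $T_\Delta$ with $T=(\C^*)^n$. Let $A\subset\Z^n$ be the set of those generators of $S_\sigma$ which lie in $\Delta$. They generate the cone $\Delta$, and the squared norm of $\C^N$ restricts to $\rho(x)=\sum_{p\in A}|x^p|^2$ on $T$. Put
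\[
Y_\delta=\{x\in T:\ f_1=\dots=f_{m-1}=0,\ f_m=\delta\},\qquad F=Y_\delta\cap\{\rho<\eps^2\}.
\]
So $F=F_\Delta$ is the part of the Milnor fiber in $T$. We will compare it with the varieties
\[
Z_i=\{x\in T:\ f_1^{u_i}=\dots=f_{m-1}^{u_i}=0,\ f_m^{u_i}=1\},\qquad 1\leq i\leq r.
\]
We write $w_i=u_i/d_i$ and $\log|x|=(\log|x_1|,\dots,\log|x_n|)$. Having chosen a value of $\log\delta$, we write $\delta^w\in T$ for the coordinatewise exponential of $w\log\delta$.

The first lemma describes the limits of the conormal spaces of $Y_\delta$.

\begin{lemma}\label{limit}
Let $x_\nu\in Y_{\delta_\nu}$, where $0\neq\delta_\nu\to0$ and $\rho(x_\nu)\to0$. After passing to a subsequence, there are a rational subspace $L\subset\R^n$ and a vector $w\in\R^n$ such that:
\begin{itemize}
\item[(a)] suitable multiples of $Df_1(x_\nu),\dots,Df_m(x_\nu)$ converge to linearly independent vectors of $L\otimes\C$;
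\item[(b)] $\ip b{\log|x_\nu|}=\ip bw\log|\delta_\nu|+O(1)$ for every $b\in L$;
\item[(c)] if $L=\R^n$, then $w$ is one of $w_1,\dots,w_r$.
\end{itemize}
\end{lemma}

\begin{proof}
The points $z_\nu=(x_\nu,\delta_\nu)$ are zeros of the system $h=(f_1,\dots,f_{m-1},f_m-t)$ on $T\times\C^*$. If $u$ is positive and $s>0$, the last member of the initial system $h^{(u,s)}$ is $f_m^u$, $f_m^u-t$ or $-t$. In all three cases $h^{(u,s)}$ is regular, by Definition \ref{nondeg}.

Consider the finitely many differences $p-p'$ of two exponents of the same $h_j$. We may assume that each sequence $\ip{p-p'}{\log|z_\nu|}$ is bounded, or tends to $+\infty$, or tends to $-\infty$. Let $W\subset\R^{n+1}$ be spanned by the differences of the first kind, and let $v_\nu$ be the orthogonal projection of $-\log|z_\nu|$ to $W^\perp$. Then $z_\nu=e^{-v_\nu}y_\nu$ coordinatewise, with $\log|y_\nu|$ bounded. So we may assume that $y_\nu\to y\in T\times\C^*$.

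Each sequence $\ip{p-p'}{v_\nu}$ is identically zero or tends to $\pm\infty$. Hence $h^{v_\nu}$ is independent of $\nu$ for large $\nu$. Let $v=(u,s)$ be one such $v_\nu$. Since $\rho(x_\nu)\to0$ and $\delta_\nu\to0$, we can take it with $u$ positive and $s>0$. Choose an exponent $p_j$ of $h_j^v$. Term by term,
\[
e^{\ip{p_j}{v_\nu}}h_j(z_\nu)\to h_j^v(y),\qquad
e^{\ip{p_j}{v_\nu}}Dh_j(z_\nu)\to Dh_j^v(y).
\]
Thus $h^v(y)=0$, and the vectors $Dh_j^v(y)$ are independent. Let $V\subset W$ be spanned by the differences of two exponents of the same $h_j^v$. Then
\[
Dh_j^v(y)=Dh_j^v(y)-h_j^v(y)\,p_j\in V\otimes\C .
\]
Let $L$ be the projection of $V$ to $\R^n$, and put $w=u/s$. Since $V\perp v$, we have $V=\{(b,-\ip bw):b\in L\}$. So the projection is injective on $V\otimes\C$. It sends $Dh_j$ to $Df_j$, which gives (a). The inclusion $V\subset W$ gives (b).

The generators of $V$ which do not involve the term $t$ lie in $u^\perp\times\{0\}$, and that term adds at most one dimension. If $\dim V=n$, it follows that $h_m^v=f_m^u-t$, and that the face of $\Gamma_1+\dots+\Gamma_m$ on which $u$ is minimal has dimension $n-1$. Hence $s=\min_{\Gamma_m}u$ and $u$ is a positive multiple of some $u_i$. This gives (c).
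\end{proof}

Fix $a\in\R^n$ whose coordinates are linearly independent over $\Q$, so that $a$ lies in no proper rational subspace. Define the \emph{angular form}
\[
\theta=\sum_{l=1}^n a_l\,d\arg x_l .
\]
Put $q=\sum_{p\in A}p$ and $\psi(x)=\sum_l\big(|x_l|^2+|x_l|^{-2}\big)$. We will cut $F$ along the level $1$ of the functions
\[
\varphi_0(x)=\eps^{-2}\rho(x)+\eta^2|x^{-q}|^2,\qquad
\varphi_i(x)=\eps^2\,\psi(\delta^{-w_i}x)\quad(1\leq i\leq r).
\]

\begin{lemma}\label{angular}
For $0<\eta\ll|\delta|\ll\eps\ll1$, the following hold at every $x\in F$.
\begin{itemize}
\item[(i)] The vectors $Df_j(x)$ are independent. Thus $F$ is a complex manifold.
\item[(ii)] If $\varphi_i(x)\geq1$ for all $i\geq1$, then $\theta$ is non-zero on $T_xF$.
\item[(iii)] If in addition $\varphi(x)=1$ for some $\varphi\in\{\varphi_0,\dots,\varphi_r\}$, then $\theta$ and $d\varphi$ are linearly independent on $T_xF$.
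\end{itemize}
\end{lemma}

\begin{proof}
Otherwise one of the statements fails at points $x_\nu$, for parameters with
\begin{equation}\label{scales}
\eps_\nu\to0,\qquad |\delta_\nu|\leq\eps_\nu^{\,\nu},\qquad \eta_\nu\leq|\delta_\nu|^{\nu}.
\end{equation}
We pass to subsequences freely, and take $L$ and $w$ from Lemma \ref{limit}. By (a), statement (i) holds at $x_\nu$ for large $\nu$. So $\alpha_\nu\theta+\beta_\nu\,d\varphi$ vanishes on $T_{x_\nu}F$ for some unit vectors $(\alpha_\nu,\beta_\nu)\to(\alpha,\beta)$ in $\R^2$. In case (ii) we take $\beta_\nu=0$, and $b_\nu=b=0$ below.

In case (iii) we may assume that $\varphi$ always has the same index. It has the form $\sum_p|x^p|^2/R_p^2$, where the $R_p>0$ depend only on the parameters. At $x_\nu$ its terms $\lambda_{p,\nu}$ have sum $1$, so we may assume that $\lambda_{p,\nu}\to\lambda_p$. Put $b_\nu=\sum\lambda_{p,\nu}\,p$ and $b=\sum\lambda_p\,p$.

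For $c\in\C^n$ write $\omega_c=\sum c_l\,dx_l/x_l$. At $x_\nu$ we have
\[
\alpha_\nu\theta+\beta_\nu\,d\varphi={\rm Re}\,\omega_{c_\nu},\qquad
c_\nu=2\beta_\nu b_\nu-\sqrt{-1}\,\alpha_\nu a .
\]
As $T_{x_\nu}F$ is a complex subspace, $\omega_{c_\nu}$ itself vanishes on it. This means that $c_\nu$ is a linear combination of the $Df_j(x_\nu)$. By (a), $\lim c_\nu\in L\otimes\C$, that is,
\[
\alpha a\in L\qquad\text{and}\qquad\beta b\in L.
\]

Suppose that $\alpha\neq0$. Then $L=\R^n$. By (b) and (c), $\log|\delta_\nu^{-w_i}x_\nu|$ is bounded for some $i\geq1$. Hence $\varphi_i(x_\nu)\to0$, which contradicts $\varphi_i(x_\nu)\geq1$.

Suppose that $\alpha=0$. Then we are in case (iii), and $b\in L$. Whenever $\lambda_p>0$ we have $\log|x_\nu^p|=\log R_p+O(1)$, so (b) gives
\[
\sum_p\lambda_p\log R_p=\ip bw\log|\delta_\nu|+O(1).
\]
The left side equals
\[
(1-\lambda_{-q})\log\eps_\nu-\lambda_{-q}\log\eta_\nu
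\qquad\text{or}\qquad
-\log\eps_\nu+\ip b{w_i}\log|\delta_\nu|,
\]
according as $\varphi=\varphi_0$ or $\varphi=\varphi_i$ with $i\geq1$. In both cases a fixed non-trivial linear combination of $\log\eps_\nu$, $\log|\delta_\nu|$ and $\log\eta_\nu$ is bounded. This contradicts \eqref{scales}.
\end{proof}

\begin{proposition}\label{decomposition}
For $0<|\delta|\ll\eps\ll1$ we have $\chi(F)=\sum_{i=1}^r\chi(Z_i)$.
\end{proposition}

\begin{proof}
Take $0<\eta\ll|\delta|$. The set $\{\varphi_0\leq1\}\subset\{\rho<\eps^2\}$ is compact in $T$, because on it the $|x^p|$ with $p\in A$ are bounded above and their product is bounded below. Its intersection $F'$ with $F$ is the set where $|x^{-q}|^2/(1-\eps^{-2}\rho)\leq\eta^{-2}$. By (S), $\chi(F)=\chi(F')$.

For $i\geq1$ we have $\{\varphi_i\leq1\}=\delta^{w_i}Q$, where $Q=\{\psi\leq\eps^{-2}\}$ is compact and independent of $\delta$. The $w_i$ are distinct and positive. So for small $\delta$ these sets are disjoint and lie in $\{\rho<\eps^2\}$, and for small $\eta$ they lie in $\{\varphi_0<1\}$. Thus $F'$ is the union of
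\[
P_i=F\cap\{\varphi_i\leq1\}\quad(1\leq i\leq r)
\qquad\text{and}\qquad
C=F'\cap\{\varphi_1\geq1,\dots,\varphi_r\geq1\}.
\]
By Lemma \ref{angular}, these are compact manifolds with boundary, and $\theta$ restricts to a form without zeros both on $C$ and on $\partial C$. A partition of unity then gives a vector field $\xi$ on $C$ which points outward along $\partial C$ and satisfies $\theta(\xi)>0$. By (P), $\chi(C)=0$. Also $C\cap P_i=\partial P_i$ is empty or a closed manifold of odd dimension, so it has Euler characteristic zero. Therefore $\chi(F)=\sum\chi(P_i)$.

It remains to see that $\chi(P_i)=\chi(Z_i)$. Let $H=(f_1^{u_i},\dots,f_m^{u_i})$ and $c=(0,\dots,0,1)$, so that $Z_i=H^{-1}(c)$. On $Z_i$ the vectors $DH_j$ with $j<m$ are independent. By Euler's identity they are annihilated by $u_i$, whereas $\ip{u_i}{DH_m}=d_i\neq0$. So $c$ is a regular value of $H$. By (S) applied to $\psi|_{Z_i}$, for small $\eps$ it is also a regular value of $H|_{\partial Q}$, and $\chi(Z_i\cap Q)=\chi(Z_i)$.

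Now substitute $x=\delta^{w_i}y$ in the equations of $Y_\delta$, and divide each one by the lowest power of $\delta$ in it. For the last equation this power is $\delta$ itself, since $\min_{\Gamma_m}w_i=1$. Then $P_i$ becomes $\{y\in Q:H_\delta(y)=c\}$, where every term of $H_\delta-H$ carries a positive power of $\delta$. By (E), $P_i$ is diffeomorphic to $Z_i\cap Q$ for small $\delta$.
\end{proof}

The remaining computation is the usual one, with which the earlier proofs also end.

\begin{lemma}\label{homogeneous}
We have $\chi(Z_i)=(-1)^{n-m}d_iK_i$.
\end{lemma}

\begin{proof}
Since $u_i$ is primitive, we can choose a basis of the lattice in which $\ip{u_i}p=p_n$. Then $f_j^{u_i}=x_n^{e_j}G_j(x_1,\dots,x_{n-1})$, where $e_m=d_i$ and the Newton polytope of $G_j$ is a translate of $\gamma_{ij}$. Put $E_l=\{G_1=\dots=G_l=0\}\subset(\C^*)^{n-1}$. Forgetting $x_n$ makes $Z_i$ a covering of degree $d_i$ of $E_{m-1}\setminus E_m$. Hence
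\[
\chi(Z_i)=d_i\big(\chi(E_{m-1})-\chi(E_m)\big).
\]
For $v\in\R^{n-1}$ and small $\tau>0$, the weight $u=u_i+\tau(v,0)$ is positive and $f_j^u=x_n^{e_j}G_j^v$. By Definition \ref{nondeg}, Theorem \ref{Khovanskii} therefore applies to $E_{m-1}$ and to $E_m$. It shows that $(-1)^{n-m}\chi(E_{m-1})$ is the sum of the terms of $K_i$ with $\alpha_m=0$, and that $-(-1)^{n-m}\chi(E_m)$ is the sum of those with $\alpha_m\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Milnor fiber $\Phi=Y\cap B_\eps\cap f^{-1}(\delta)$ misses the orbits on which $f$ vanishes identically. It thus has two finite partitions into subanalytic complex manifolds on which $\Eu_Y$ is constant: the one in \eqref{defB}, and the one by the sets $F_\Delta$ with $\Gamma_+(f)\cap\Delta\neq\emptyset$. By Poincar\'e duality, $\chi$ agrees on these manifolds with the compactly supported Euler characteristic $\chi_c$, which is additive. So
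\[
{\rm B}_{f,Y}(0)=\sum_{e\in\Z}e\cdot\chi_c\big(\Phi\cap\{\Eu_Y=e\}\big)
=\sum_{\Gamma_+(f)\cap\Delta\neq\emptyset}\chi(F_\Delta)\cdot\Eu_Y(T_\Delta\cap Y).
\]
If $\dim\Delta<m(\Delta)$, then $F_\Delta$ is empty by Lemma \ref{angular}(i). For the other faces, Proposition \ref{decomposition} and Lemma \ref{homogeneous} give \eqref{orbit}.
\end{proof}

The Whitney hypothesis served only to make $\Eu_Y$ constant on each $T_\Delta\cap Y$. The equality \eqref{orbit} was proved without it. At no point did we assume that the singularities are isolated or that the Newton polygons are convenient.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A toric surface}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We list the varieties $Z_i$ for the last example of \cite[Section 5]{DH}. Let $X_\sigma=\{z_1z_3=z_2^2\}\subset\C^3$, whose open orbit is parametrized by $(x,xy,xy^2)$, and let
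\[
f=z_2^2-z_1^3=x^2y^2-x^3 .
\]
In both examples below $Y$ is smooth outside the origin, so all the weights $\Eu_Y$ which occur equal $1$.

\begin{example}
Take $Y=X_\sigma$. On the open orbit the only normal is $u_1=(2,1)$. The variety $Z_1=\{(xy)^2=1+x^3\}$ is a curve of genus one with six punctures, so $\chi(Z_1)=-6$. The $z_1$-axis contributes the three points $\{-z_1^3=1\}$, and $f$ vanishes on the $z_3$-axis. Hence ${\rm B}_{f,X_\sigma}(0)=-3$, as in \cite{DH}.
\end{example}

\begin{example}
Take $Y=X_\sigma\cap g^{-1}(0)$, with $g=z_1-z_3^2=x-x^2y^4$. Only the open orbit contributes. The normals are $u_1=(2,1)$ and $u_2=(4,-1)$, and $d_1=d_2=6$. As $g^{u_1}=x$ is a monomial, $Z_1$ is empty and $K_1=0$. The variety $Z_2=\{xy^4=1,\ x^2y^2=1\}$ consists of six points, and $K_2=1$. Hence ${\rm B}_{f,Y}(0)=6$.

This can be checked directly: $Y$ is the curve $s\mapsto(s^4,s^3,s^2)$, on which $f=s^6-s^{12}$. The value $12$ printed in the arXiv version of \cite{DH} comes from taking $K_1=1$ in this example, and does not affect the theorem.
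\end{example}

\end{document}
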